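# How many bins? Sharp thresholds for efficient estimation of mixture weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gassiat, Rousseau and Vernet studied nonparametric mixtures of product distributions. They proved that the histogram maximum likelihood estimator (MLE) of the weights is efficient, and that the posterior satisfies a Bernstein–von Mises theorem, if the number of bins $M$ grows "sufficiently slowly". We determine the admissible rates, with no smoothness assumption. For bins of comparable probability, the MLE is efficient when $M=o(n^{3/4})$, and the Bernstein–von Mises theorem holds for Dirichlet priors when $M=o(n^{1/2})$. We compute the biases beyond these thresholds and show that both thresholds are sharp. A jackknife of the MLE is efficient for $M=O(n^{1-\eta})$, for any given $\eta>0$.

## 1. Introduction

### 1.1 The problem

Let $X_1,\dots,X_n$ be i.i.d. on $[0,1]^3$, with empirical measure $\mathbb P_n$ and law
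$$P=\sum_{j=1}^k\theta_j^*F_j,\qquad F_j=F_{j1}\otimes F_{j2}\otimes F_{j3}.$$
Here $k\ge2$ is known and the $F_{jc}$ have unknown densities $f_{jc}$. Let $\mu_c$ be the $c$-th marginal of $P$, with density $g_c$.

Partition $[0,1]$ into $M=M_n$ intervals. A *bin* is a pair $a=(c,I)$ of a coordinate and an interval, and we put $p_a=\mu_c(I)$. A *cell* $x=(x_1,x_2,x_3)$ consists of one bin for each coordinate. The histogram model has parameter $\vartheta=(\theta,\omega)$ and cell probabilities $\sum_j\theta_j\prod_c\omega_j(x_c)$. The true value $\vartheta^*$ has $\omega_j^*(a)=F_{jc}(I)$.

Let $d(\vartheta)$ be the $\ell^1$ distance from $\vartheta$ to $\vartheta^*$. Estimators and posterior draws are always relabelled so as to minimise $d$. Let $\hat\theta$ be the weight vector of any global maximiser of the histogram likelihood. In limit statements, $\theta$ means $(\theta_1,\dots,\theta_{k-1})$.

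Write $\tilde J$ for the efficient information of the semiparametric model and $\psi$ for the efficient influence function. The two properties of interest are
$$\hat\theta=\theta^*+\mathbb P_n\psi+o_P(n^{-1/2}),\tag{E}$$
$$\big\|\Pi(\theta\in\cdot\mid X_{1:n})-N(\theta^*+\mathbb P_n\psi,\ \tilde J^{-1}/n)\big\|_{TV}=o_P(1).\tag{BvM}$$

### 1.2 Previous results

Gassiat, Rousseau and Vernet [8, Theorem 1] assume (H1) below, continuous and almost everywhere positive densities, and nested partitions. They prove that there *exists* a sequence $M_n\to\infty$ for which (E) and (BvM) hold. Their diagonal argument gives no rate. Their only bound on $M_n$ is the necessary condition $M_n=O(n^2)$. Moss and Rousseau [14] extend the theorem to hidden Markov models, again for sufficiently slow growth. To my knowledge, no admissible rate has been proved.

General likelihood and Bernstein–von Mises theory in growing dimension typically needs the squared dimension to be $o(n)$ [10, 11, 15]. Quantitative results for histogram priors [3, 16] concern directly observed densities. In models with $M$ incidental parameters, the MLE usually has bias of order $M/n$, and one reaches $M=o(n^{3/4})$ only after a bias correction [9, 17].

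### 1.3 New results

We use the following assumptions.

* **(H1)** All $\theta_j^*$ are positive. There is $\kappa$ with $f_{jc}\le\kappa f_{lc}$ a.e. for all $j,l,c$. For each $c$, the measures $F_{1c},\dots,F_{kc}$ are linearly independent.
* **(H2)** The mesh of the partition tends to $0$, and $D:=1/\min_ap_a=O(n^{1-\eta})$ for some $\eta\in(0,1)$.
* **(H3)** Under the prior, $\theta$ has a continuous positive density $\pi_0$ on the open simplex. Independently, the $3k$ probability vectors in $\omega$ are i.i.d. Dirichlet$(\alpha,\dots,\alpha)$, where $\alpha=\alpha_n\in[n^{-C_0},C_0]$ for a constant $C_0$.

Note that $D\ge M$. In the *regular case*, the intervals have equal length and the $g_c$ are bounded away from $0$ and $\infty$. Then $D\asymp M$. The vectors $b$ and $b'(\alpha)$ below are defined in §1.4.

**Theorem 1.** Under (H1) and (H2), there is a deterministic $\beta_n=O(1/n+D^2/n^2)$ such that
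$$\hat\theta=\theta^*+\mathbb P_n\psi+\beta_n+o_P(n^{-1/2}).$$
In particular, (E) holds whenever $D=o(n^{3/4})$. In the regular case,
$$\beta_n=(b+o(1))M^2/n^2+O(1/n).$$
Hence, in the regular case with $b\neq0$, (E) holds if and only if $M=o(n^{3/4})$.

**Theorem 2.** Under (H1)–(H3), there is a random vector $\bar\theta=\hat\theta+O_P(D/n)$ such that
$$\big\|\Pi(\theta\in\cdot\mid X_{1:n})-N(\bar\theta,\tilde J^{-1}/n)\big\|_{TV}=o_P(1).$$
In particular, (BvM) holds whenever $D=o(n^{1/2})$. In the regular case,
$$\bar\theta=\hat\theta+(b'(\alpha_n)+o_P(1))M/n.$$
Hence, in the regular case with $\alpha_n\to\alpha_0$ and $b'(\alpha_0)\neq0$, (BvM) holds if and only if $M=o(n^{1/2})$.

**Theorem 3.** For $k=2$ and every $\alpha_0\ge0$, there is a model satisfying (H1), with positive $C^\infty$ densities, for which $b\ne0$ and $b'(\alpha_0)\neq0$.

With dyadic partitions, this model satisfies all the assumptions of [8], so neither threshold can be improved. For $n^{1/2}\ll M\ll n^{3/4}$, its MLE is efficient, while its posterior is off centre by a diverging number of standard deviations.

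**Theorem 4.** Assume (H1) and (H2), and let $R=\lceil3/\eta\rceil$. Discard fewer than $R!$ observations so that $R!$ divides $n$. For $l\le R$, split the sample into $l$ equal blocks and compute the MLE on each block, always with the same partition. Match their labels to those of the full-sample MLE in $\ell^1$ distance on $(\theta,\omega)$. Let $\hat\theta^{[l]}$ be the average of the $l$ weight vectors. Then $\sum_{l=1}^R(-1)^{l-1}\binom Rl\hat\theta^{[l]}$ satisfies (E).

Theorem 1 contains the frequentist part of [8, Theorem 1], without continuity or nesting. Theorem 2 is for Dirichlet priors, whereas the qualitative result in [8] allows any continuous positive prior density. Nothing is claimed outside (H2).

The exponent $3/4$ arises because the cell probabilities are affine in the parameters of each coordinate separately. This cancels the bias of order $M/n$.

Several tools have precedents. Tensor expansions of estimators are classical [13]. An almost diagonal inverse Hessian is used for panel models in [7]. The device in Theorem 4 is the split-sample jackknife [5, 12].

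### 1.4 The constants

Let $w=(w_j)$, with $w_j=\theta_j^*\,dF_j/dP$, be the vector of class probabilities. Call $U$ *additive* if $U(x)=\sum_cu_c(x_c)$ with $u_c\in L^2(\mu_c;\mathbb R^k)$. Fix $i<k$. We show in §2 that there is a unique additive $H$ with
$$P[(w^TH)(w^TU)]=P[w_iU_i-\theta_i^*w^TU]\quad\text{for all additive }U,\tag{1}$$
and that $\psi_i=w^TH$.

Now keep $P$ fixed and regard the function $w$ as a variable. Put $A_c=P[ww^T\mid x_c]$ and $\Gamma=\operatorname{diag}(w)-ww^T$. Let $w_{(c)}$ be $w$ evaluated at a copy of $X$ that is conditionally independent of $X$ given the $c$-th coordinate. Define
$$\mathcal B(w)=\sum_cE\,\frac{\frac14(w^TA_c^{-1}w)^2-\frac16(w^TA_c^{-1}w_{(c)})^3}{g_c^2}+\frac12\sum_{c<c'}E\,\frac{\operatorname{tr}(A_c^{-1}\Gamma A_{c'}^{-1}\Gamma)}{g_cg_{c'}},\tag{2}$$
$$\mathcal D(w)=\frac12\sum_c\int_0^1\log\det A_c(t)\,dt.$$
Let a dot denote the derivative at the true $w$ in the direction $\Gamma H$. Then
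$$b_i=\dot{\mathcal B},\qquad b_i'(\alpha)=\alpha\sum_j\Big(\int_{[0,1]^3} H_j\,dx-\int H_j\,dF_j\Big)-\dot{\mathcal D}.$$

## 2. The information operator

Throughout, $n$ is large and $C$ denotes constants independent of $n$. We fix the component $i<k$. In §§2–6, $P$ and $w$ refer to the binned model unless stated otherwise.

The densities $\phi_{jc}=dF_{jc}/d\mu_c$ take values in $[\kappa^{-1},\kappa]$. So do their bin averages $\omega_j^*(a)/p_a$, which converge to them in $L^2(\mu_c)$. Thus the binned $w$ is bounded below and converges in probability to the unbinned one. Also $\max_ap_a\to0$, and
$$P(x_c=a,\ x_{c'}=a')\le\kappa^2p_ap_{a'}\qquad(c\ne c').\tag{3}$$

**Coordinates.** Let $\mathcal H$ be the space of $\mathbb R^k$-valued functions on the $3M$ bins. Its inner product and $L^q$ norms use the weights $p_a$, so $\|u\|_\infty\le\sqrt D\|u\|_2$. Gradients on $\mathcal H$ refer to this inner product. For $u\in\mathcal H$, write $u_{jc}$ for the $j$-th component on coordinate $c$, and put
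$$u(x)=(u(x_1),u(x_2),u(x_3))\in\mathbb R^{3k},\qquad U(x)=\sum_cu(x_c).$$

We parametrise the model by
$$\theta_j\omega_j(a)=\theta_j^*\omega_j^*(a)(1+u_j(a))\quad(c=1),\qquad \omega_j(a)=\omega_j^*(a)(1+u_j(a))\quad(c=2,3).$$
The normalisation constraints say that $u$ lies in the linear space
$$\mathcal U=\Big\{u:\ F_{j2}u_{j2}=F_{j3}u_{j3}=0\ \text{for all }j,\quad \sum_j\theta_j^*F_{j1}u_{j1}=0\Big\}.$$
The target is linear: $\theta_i-\theta_i^*=\tau(u):=\theta_i^*F_{i1}u_{i1}$, and $\|\nabla\tau\|_\infty\le C$.

The likelihood ratio of a cell is $r(x,u(x))$, where
$$r(x,v)=\sum_jw_j(x)\prod_c(1+v_{cj}).$$
Put $\ell=\log r$ and $s=(s_1,s_2,s_3)=\nabla_v\ell$. Since $r$ is affine in each block $v_c$,
$$\partial_c^2\ell=-s_cs_c^T,\qquad\partial_c^3\ell=2s_c^{\otimes3}.\tag{4}$$

For $\|u\|_\infty\le1/10$, with $u$ real or complex, the derivatives of $\ell$ of each order are uniformly bounded. Hölder's inequality gives
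$$|\nabla^mP\ell(u)[v_1,\dots,v_m]|\le C_m\prod_l\|v_l\|_{q_l}\qquad\text{if }\sum_l1/q_l=1.\tag{5}$$
For complex arguments, all forms are extended multilinearly, without conjugation.

**Mild operators.** Write operators on $\mathcal H$ as $(Ku)(a)=\sum_{a'}K(a,a')u(a')p_{a'}$. Call $K$ *mild* if its kernel is bounded uniformly in $n$, that is, if $\|K\|_{1\to\infty}\le C$. Mildness is preserved by sums and by composition with bounded multiplication operators. If $K,K'$ are mild and $\|B\|_{2\to2}\le C$, then $KBK'$ is mild.

For a field $f$ of $3k\times3k$ matrices and a signed measure $\nu$ on cells, define $T_{f,\nu}$ by
$$\langle u,T_{f,\nu}v\rangle=\int u(x)^Tf(x)v(x)\,\nu(dx).$$
If $f$ is bounded, (3) shows that $T_{f,P}$ is multiplication by $P[f_{cc}\mid x_c=a]$ plus a mild operator. In particular, by (4),
$$\mathsf J_u:=-\nabla^2P\ell(u)=\mathsf A_u+\text{mild},\qquad \mathsf A_u(a)=P[s_cs_c^T\mid x_c=a].$$
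On $\mathcal U$ we have $Pr\equiv1$. Hence $\nabla P\ell(0)\perp\mathcal U$, and $\langle u,\mathsf J_0u\rangle=P[(w^TU)^2]$ for $u\in\mathcal U$.

**Lemma 5.** We have $P[(w^TU)^2]\ge C^{-1}\|u\|_2^2$ for $u\in\mathcal U$, and $\mathsf A_0(a)\succeq C^{-1}\mathrm{Id}$ for every $a$. The same bounds hold in the unbinned model.

*Proof.* The Gram matrices of the binned $(\phi_{jc})_j$ converge to invertible limits. So, in both models, there are functions $\chi_{jc}$, bounded in $L^2(\mu_c)$, with $\mu_c[\chi_{jc}\phi_{lc}]=\delta_{jl}$.

Put $S=\sum_j\theta_j^*\phi_{j1}\phi_{j2}\phi_{j3}U_j$. Then $P[(w^TU)^2]\ge\kappa^{-3}\|S\|^2$, with the norm of $L^2(\mu_1\otimes\mu_2\otimes\mu_3)$. Integrating $S$ against $\chi_{j2}\chi_{j3}$ gives
$$\theta_j^*\phi_{j1}(u_{j1}+t_{j2}+t_{j3}),\qquad t_{jc}=\mu_c[\chi_{jc}\phi_{jc}u_{jc}].$$
By this formula and its two analogues, each $u_{jc}$ is within $C\|S\|$ of a constant. For $c=2,3$, the centring constraints give $\|u_{jc}\|\le C\|S\|$. This bounds $t_{j2}$ and $t_{j3}$, and therefore $u_{j1}$.

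For the second claim, take $U$ constant, fix $x_1$, and integrate against $\chi_{j2}\chi_{j3}$ again. The other coordinates are symmetric. ∎

Let $\mathsf Q$ be the orthogonal projection onto $\mathcal U$.

**Lemma 6.** There is $\delta_0>0$ such that, uniformly over complex $u$ with $\|u\|_\infty\le\delta_0$, the matrices $\mathsf A_u(a)^{-1}$ are bounded and
$$G_u:=(\mathsf Q\mathsf J_u|_{\mathcal U})^{-1}\mathsf Q=\mathsf A_u^{-1}+\text{mild}.$$
In particular, $G_u$ is bounded on $L^\infty$.

*Proof.* Lemma 5 and (5) bound $\mathsf A_u^{-1}$ and $\|G_u\|_{2\to2}$. The $2k+1$ constraint vectors defining $\mathcal U$ are orthogonal and uniformly bounded, with $L^2$ norms bounded below. So $\mathrm{Id}-\mathsf Q$ is mild.

It follows that $B=\mathsf Q\mathsf J_u\mathsf Q+\mathrm{Id}-\mathsf Q$ equals $\mathsf A_u+K$ with $K$ mild. Its inverse is $G_u+\mathrm{Id}-\mathsf Q$, which is bounded on $L^2$. The lemma follows from
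$$B^{-1}=\mathsf A_u^{-1}-\mathsf A_u^{-1}K\mathsf A_u^{-1}+\mathsf A_u^{-1}KB^{-1}K\mathsf A_u^{-1}.\qquad∎$$

Put $G=G_0$, $h=G\nabla\tau$ and $H_n(x)=\sum_ch(x_c)$. Then $\|h\|_\infty\le C$, and $H_n$ solves the binned version of (1).

**The efficient influence function.** Every additive function is the sum of one coming from $\mathcal U$ and a multiple of $\mathbf 1=(1,\dots,1)^T$. The two summands are orthogonal for the left side of (1). By Lemma 5 that form is therefore coercive, and (1) has a unique solution in both models.

The tangent space of the unbinned model is $\{w^TU:U\text{ additive},\ P[w^TU]=0\}$, see [8, §2.2]. The derivative of $\theta_i$ along the score $w^TU$ is $P[w_iU_i]$. So (1) says that $w^TH$ is the efficient influence function $\psi_i$. The $k-1$ derivatives are linearly independent, so $P[\psi\psi^T]=\tilde J^{-1}$ is positive definite.

Write (1) as $\mathsf a(H,U)=\mathsf l(U)$, and its binned version as $\mathsf a_n(H_n,U)=\mathsf l_n(U)$. Choose additive step functions $\tilde H_n\to H$ in $L^2$, and put $E_n=H_n-\tilde H_n$. Bounded convergence of the binned $w$ gives
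$$C^{-1}\|E_n\|^2\le\mathsf a_n(E_n,E_n)=(\mathsf l_n-\mathsf l)(E_n)+\mathsf a(H,E_n)-\mathsf a_n(\tilde H_n,E_n)=o(1)\|E_n\|.$$
Therefore
$$H_n\to H\quad\text{and}\quad w^TH_n\to\psi_i\quad\text{in }L^2(P).\tag{6}$$

## 3. Localisation in supremum norm

Put
$$\Delta=\mathbb P_n-P,\qquad\epsilon=n^{\eta/20}\sqrt{D/n},\qquad R=\lceil3/\eta\rceil\ge4.$$
Then $\epsilon^R=o(1/n)$, $D/n\le\epsilon^2$ and $\epsilon^3=o(D/n)$. Let $\ell_m(x)$ be the $m$-th derivative tensor of $\ell(x,\cdot)$ at $0$.

**Lemma 7.** If $f$ is deterministic, symmetric and uniformly bounded, then $\|T_{f,\Delta}\|_{2\to2}\le\epsilon$ with probability tending to one.

*Proof.* The evaluation map $e_x:u\mapsto u(x)$ satisfies $\|e_x\|^2\le D$ and $E[e_X^*e_X]=\mathrm{Id}$. So $Y=e_X^*f(X)e_X$ has $\|Y\|\le CD$ and $\|EY^2\|\le CD$. The matrix Bernstein inequality [18, Theorem 1.4] bounds the failure probability by $6kM\exp(-n\epsilon^2/(CD))$, which tends to $0$. ∎

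We work on the event where this bound holds for the following fields: $\ell_2$; $\ell_3[h]$; the block diagonal field with blocks $ww^T$; and the field with zero diagonal blocks and identity off-diagonal blocks. On this event, uniformly in $a$,
$$p_a^{-1}\mathbb P_n[1_aww^T]=\mathsf A_0(a)+O(\epsilon).\tag{7}$$
Since $\mathbf 1^Tw=1$, we also get $p_a^{-1}\Delta[1_aw]=O(\epsilon)$ and $\mathbb P_n(a)\le2p_a$. So (5) holds for $\mathbb P_n\ell$ as well, and
$$\|\nabla^2\mathbb P_n\ell(u)+\mathsf J_0\|_{2\to2}\le C(\epsilon+\|u\|_\infty)\qquad(\|u\|_\infty\le1/10).\tag{8}$$

Let $\hat u$ denote the MLE in the coordinates of §2.

**Proposition 8.** There is $\delta_n\to0$ such that $\|\hat u\|_\infty\le\delta_n$ with probability tending to one. Under (H3), also $\Pi(\|u\|_\infty>\delta_n\mid X_{1:n})=o_P(1)$.

*Proof.* Symmetrising $\pi_0$ does not change the relabelled posterior, so assume that $\pi_0$ is symmetric. The relabelled posterior is then at most $k!$ times the ordinary posterior, with equality on $\{d\le C^{-1}\}$. Let $\mathcal L(\vartheta)=\prod_lr_\vartheta(X_l)$ be the likelihood ratio.

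*Step 1: consistency in $d$.* Fix $\delta>0$. Round every entry of $\vartheta$ up to a multiple of $n^{-2}$. This gives $e^{O(M\log n)}=e^{o(n)}$ functions $\bar r\ge r_\vartheta$, each with $P\bar r\le1+C/n$. If $P|r_\vartheta-1|\ge\delta$, then $P\sqrt{\bar r}\le1-\delta^2/8+o(1)$. By Markov's inequality and a union bound, with probability tending to one,
$$\sup\{\mathcal L(\vartheta):P|r_\vartheta-1|\ge\delta\}\le e^{-n\delta^2/8}.$$
The set where $\vartheta\ge(1-1/n)\vartheta^*$ entrywise has prior mass at least $e^{-CM\log n}$, and on it $\mathcal L\ge(1-1/n)^{4n}$. So $P|r_\vartheta-1|\to0$ in probability, both at the MLE and under the posterior.

Next, $P|r_{\vartheta_n}-1|\to0$ implies $d(\vartheta_n)\to0$ after relabelling. To see this, spread the mass $\omega_j(a)$ over the bin $a$ proportionally to $\mu_c$. This gives measures $F^n_{jc}$ whose mixture converges to the unbinned $P$ in total variation. Pass to a subsequence along which $(\theta^n,F^n)$ converges weakly to some $(\theta',F')$. This limit represents $P$.

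Choose continuous $\chi_j$ with $F_{l2}\chi_j=\delta_{jl}$. Integrating against $\chi_j(x_2)$, and integrating out $x_3$, gives
$$\sum_l\theta_l^n(F^n_{l2}\chi_j)F_{l1}^n\to\theta_j^*F_{j1}\quad\text{in total variation}.\tag{9}$$
So each $F_{j1}$ lies in the span of the $\theta'_lF'_{l1}$, and likewise for the other coordinates. The limit thus has positive weights and linearly independent components. Such a representation of $P$ is unique up to labels [1, Theorem 8]. After relabelling, the coefficients in (9) tend to $\theta_j^*\delta_{jl}$. Hence $F_{jc}^n\to F_{jc}$ in total variation, and $d(\vartheta_n)\to0$.

We may therefore restrict attention to $d(\vartheta)\le\delta_n'$, for some deterministic $\delta'_n\to0$, and to $\mathcal L(\vartheta)>0$. All $o(1)$ terms below are uniform over such $\vartheta$ and over bins.

*Step 2: resetting one bin.* Put $\zeta_j(a)=\omega_j(a)/\omega_j^*(a)-1$ and $\varrho(a)=\min(1,|\zeta(a)|)$. Then $\|\varrho\|_1\le Cd(\vartheta)$. The class probabilities under $\vartheta$ satisfy
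$$|w^\vartheta(x)-w(x)|\le C\Big(|\theta-\theta^*|+\sum_c\varrho(x_c)\Big).\tag{10}$$

Fix a bin $a$ of coordinate $c$, and write $\zeta=\zeta(a)$. Define $\vartheta^a$ by resetting each $\omega_j(a)$ to $\omega_j^*(a)$ and rescaling the other bins of coordinate $c$ proportionally. Then $d(\vartheta^a)\le3d(\vartheta)$. With $\tilde w=w^{\vartheta^a}$,
$$\frac{r_\vartheta(x)}{r_{\vartheta^a}(x)}=\begin{cases}1+\tilde w^T\zeta,&x_c=a,\\ 1-\sum_j\tilde w_j\,\omega_j^*(a)\zeta_j/(1-\omega_j^*(a)),&x_c\ne a.\end{cases}$$

By (7) and (10), $\mathbb P_n[\tilde w_j1_{x_c\ne a}]=\theta_j^*+o(1)$. Using $\log(1+t)\le t$, the observations outside $a$ contribute at most
$$np_a\{-P[w\mid a]^T\zeta+o(1)|\zeta|\}$$
to the log-likelihood ratio.

Inside $a$, recall that $1+\zeta_j\ge0$ and that $w$ is bounded below. Hence
$$\log(1+\tilde w^T\zeta)\le\log(1+w^T\zeta)+C|\tilde w-w|\le w^T\zeta-\frac{(w^T\zeta)^2}{2(1+|\zeta|)}+C|\tilde w-w|.$$
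By (7), the two linear terms cancel up to $o(1)np_a|\zeta|$. Define
$$(K_n\varrho)(a)=p_a^{-1}\,\mathbb P_n\Big[1_a\sum_{c'\ne c}\varrho(x_{c'})\Big].$$
Using (7), (10) and Lemma 5, we obtain
$$\frac1{np_a}\log\frac{\mathcal L(\vartheta)}{\mathcal L(\vartheta^a)}\le-\frac{|\zeta|^2}{C(1+|\zeta|)}+o(1)(1+|\zeta|)+C(K_n\varrho)(a).\tag{11}$$

*Step 3: a lower bound.* The MLE satisfies
$$\log\{\mathcal L(\vartheta)/\mathcal L(\vartheta^a)\}\ge-\epsilon np_a\quad\text{for all }a.\tag{12}$$
Posterior draws satisfy (12) with probability tending to one. Indeed, under the prior, the $\omega_j(a)$, $j\le k$, are independent Beta$(\alpha,(M-1)\alpha)$ variables, independent of $\vartheta^a$. The set $\{|\zeta|\le1/n\}$ has conditional prior mass at least $n^{-C}e^{-CMp_a}$, and on it $\mathcal L(\vartheta)/\mathcal L(\vartheta^a)\ge1/4$. So, given $\vartheta^a$, the posterior probability that (12) fails at $a$ is at most
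$$4n^Ce^{CMp_a-\epsilon np_a}\le e^{-\epsilon n/(2D)}.$$
The sum of these bounds over $a$ tends to zero.

*Step 4: iteration.* Together, (11) and (12) give $\varrho^2\le o(1)+CK_n\varrho$. The operator $K_n$ preserves positivity and $K_n1\le4$. By Jensen's inequality and induction,
$$\varrho^{2^R}\le o(1)+CK_n^R\varrho.$$
Write $K_n=K+E$, where $K$ is the expectation of $K_n$. By (3), $K$ is mild. Both $K$ and $E$ are bounded on $L^1$ and $L^\infty$, and $\|E\|_{2\to2}\le\epsilon$. So every term in the expansion of $(K+E)^R$ other than $E^R$ is mild. Hence
$$\|K_n^R\varrho\|_\infty\le C\|\varrho\|_1+C\sqrt D\,\epsilon^R=o(1).$$
Thus $\|\varrho\|_\infty=o(1)$, and so $\|u\|_\infty=o(1)$. ∎

## 4. Stochastic expansion of the MLE

For an $\mathbb R^{3k}$-valued function $f$ on cells, define $[f\nu]\in\mathcal H$ by $\langle[f\nu],v\rangle=\int f(x)^Tv(x)\,\nu(dx)$. With $G_{xy}=(G(x_c,y_{c'}))_{c,c'}$, we have
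$$(G[f\nu])(x)=\int G_{xy}f(y)\,\nu(dy).$$
Lemma 6 gives $|G_{xy}|\le C\mathsf k(x,y)$, where
$$\mathsf k(x,y)=1+\sum_c\frac{1\{x_c=y_c\}}{p_{x_c}},\qquad\mathsf k\le4D,\qquad\int\mathsf k(x,y)P(dy)=4.\tag{13}$$

For small $t$, the function $(P+t\Delta)\ell$ has a critical point $u=\sum_{m\ge1}t^mu^{(m)}$ on $\mathcal U$. Its coefficients are determined recursively by
$$u=G\sum_{j\ge2}\frac1{j!}\big[\ell_{j+1}[u^{\otimes j}]P\big]+tG\sum_{j\ge0}\frac1{j!}\big[\ell_{j+1}[u^{\otimes j}]\Delta\big].\tag{14}$$
We use only finitely many coefficients, and never need convergence at $t=1$.

By (14), $u^{(m)}(x)$ is a sum of integrals indexed by finitely many rooted trees, which depend only on $m$. The root carries $x$. Every other vertex carries a variable integrated against $P$ or $\Delta$, and exactly $m$ vertices use $\Delta$. The integrand is deterministic and bounded by $C_m\prod_{\text{edges}}\mathsf k$. The scalar $\tau_m=\tau(u^{(m)})$ has the same form, with the root integrated against $P$.

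**Lemma 9.** For fixed $m$ and even $q$, uniformly in $x$,
$$E|u^{(m)}(x)|^q\le C(D/n)^{mq/2},\qquad|E\tau_m|\le C(D/n)^{\lceil m/2\rceil},\qquad\operatorname{Var}\tau_m\le\frac Cn(D/n)^{m-1}.$$
For a fixed partition, $E\tau_m$ is a polynomial in $1/n$ of degree less than $m$, with no constant term.

*Proof.* Consider a connected multigraph, loops allowed, with $e$ edges and cycle rank $\varsigma$. Fix the variable at one vertex and integrate the others against $P$. The integral of $\prod_{\text{edges}}\mathsf k$ is at most $4^eD^\varsigma$. To see this, bound each edge outside a spanning tree by $4D$, then integrate out leaves using (13).

Now take a tree with $N$ vertices of type $\Delta$. At each of them write $\Delta=n^{-1}\sum_l(\delta_{X_l}-P)$. Group the terms by the partition of these vertices into blocks of equal sample index. A partition with a singleton block has expectation zero. Any other partition has $j\le N/2$ blocks and weight
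$$n^{-N}n(n-1)\cdots(n-j+1)\le n^{j-N}.$$
Expand the factors $\delta_{X_l}-P$. Each resulting expectation is an integral over a graph obtained from the tree by at most $N-j$ identifications of vertices. Its cycle rank is at most $N-j$. So the partition contributes $O((D/n)^{N-j})$.

This proves both statements about $E\tau_m$. Applying it to $q$ trees glued at their roots proves the moment bound.

For the variance, take two trees, so that $N=2m$. A partition contributes to their covariance only if it has no singleton and some block meets both trees. Expand both the expectation of the product and the product of the expectations. In each term, either one identification joins the two trees and creates no cycle, or the trees stay disjoint and one identification in the shared block is not made. The total cycle rank is thus at most $2m-j-1$. The contribution is $O(n^{-1}(D/n)^{2m-j-1})$, and $j\le m$. ∎

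By Markov's inequality with $q$ large and a union bound, with probability tending to one, $\|u^{(m)}\|_\infty\le\epsilon^m$ for all $m\le R$. Put $\tilde u=\sum_{m\le R}u^{(m)}$.

Expand $\mathsf Q\nabla\mathbb P_n\ell(\tilde u)$ by Taylor's formula to order $R$. By (14), the terms of degree at most $R$ in $\Delta$ cancel. Every other term contains factors $u^{(m)}$ whose orders sum to at least $R$. By (5) for $P$ and $\mathbb P_n$, these terms and the Taylor remainder are $O(\epsilon^R)$ in supremum norm.

By Proposition 8, $\hat u$ is an interior point, so $\mathsf Q\nabla\mathbb P_n\ell(\hat u)=0$. By (8) and Lemma 5, $\mathbb P_n\ell$ is uniformly strongly concave on a supremum-norm ball of $\mathcal U$ containing $\hat u$ and $\tilde u$. Hence, with probability tending to one,
$$\|\hat u-\tilde u\|_2\le C\epsilon^R,\qquad\|\hat u\|_\infty\le C\epsilon.\tag{15}$$

By (6), $\tau_1=\Delta[w^TH_n]=\mathbb P_n\psi_i+o_P(n^{-1/2})$. For $m\ge2$, Lemma 9 gives $\operatorname{Var}\tau_m=o(1/n)$. Therefore
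$$\hat\theta_i=\theta_i^*+\mathbb P_n\psi_i+\beta_{n,i}+o_P(n^{-1/2}),\qquad\beta_{n,i}=\sum_{m=2}^RE\tau_m.\tag{16}$$

**Proof of Theorem 4.** By Lemma 9, $\beta_n=Q(1/n)$, where $Q$ is a polynomial of degree less than $R$ with $Q(0)=0$. It depends only on the model and the partition. By consistency, the label matching is correct with probability tending to one. Applying (16) to each block gives
$$\hat\theta^{[l]}=\theta^*+\mathbb P_n\psi+Q(l/n)+o_P(n^{-1/2}).$$
The weights $(-1)^{l-1}\binom Rl$ sum to one and annihilate $l,l^2,\dots,l^{R-1}$. ∎

## 5. The bias: proof of Theorem 1

By Lemma 9, the terms of (16) with $m\ge5$ are $O(D^3/n^3)$. We compute the remaining terms as derivatives of a critical value.

### 5.1 A perturbed criterion

By (5) and Lemma 6, there is $\lambda_0>0$, independent of $n$, with the following property. For complex $|\lambda|\le\lambda_0$, the map
$$u\mapsto\lambda h+G(\nabla P\ell(u)+\mathsf J_0u)$$
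is a contraction of a fixed supremum-norm ball of radius at most $\delta_0$ in the complexification of $\mathcal U$. Its fixed point $u_\lambda=\lambda h+O(\lambda^2)$ is analytic in $\lambda$. It is a nondegenerate critical point of $P\ell+\lambda\tau$.

For small $t$, let $\Phi(\lambda,t)=\sum_mt^m\Phi_m(\lambda)$ be the value of $(P+t\Delta)\ell+\lambda\tau$ at its critical point near $u_\lambda$. Since $\partial_\lambda\Phi$ is the value of $\tau$ at that point,
$$\tau_m=\Phi_m'(0).$$
By Cauchy's inequality, it suffices to estimate $E\Phi_m(\lambda)$ uniformly on $|\lambda|\le\lambda_0$.

For the rest of this section, $s$, $\ell_m$, $\mathsf A$ and $G$ are evaluated at $u_\lambda$. Put
$$z=G[s\Delta],\qquad\xi=[\ell_2z\,\Delta]+\tfrac12[\ell_3[z,z]\,P].$$
The critical point is $u_\lambda+tz+t^2G\xi+O(t^3)$. Substitution gives
$$\Phi_2=\tfrac12\Delta[s^Tz],\qquad\Phi_3=\tfrac12\Delta\ell_2[z,z]+\tfrac16P\ell_3[z,z,z],$$
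$$\Phi_4=\tfrac16\Delta\ell_3[z,z,z]+\tfrac1{24}P\ell_4[z,z,z,z]+\tfrac12\langle\xi,G\xi\rangle.$$

Let $\Sigma=GT_{ss^T,P}G$. Since $T_{ss^T,P}=\mathsf A+\text{mild}$, Lemma 6 gives $\Sigma=\mathsf A^{-1}+\text{mild}$. Thus
$$G_{xy}=L_{xy}+O(1),\qquad\Sigma_{xy}=L_{xy}+O(1),\tag{17}$$
where $L_{xy}$ is block diagonal with blocks $1\{x_c=y_c\}L_c$, and $L_c=(p_{x_c}\mathsf A(x_c))^{-1}$.

### 5.2 There is no bias of order $D/n$

By (17) and the definition of $\mathsf A$,
$$2nE\Phi_2=P[s^TG_{xx}s]+O(1)=\sum_a\operatorname{tr}\big(\mathsf A(a)^{-1}\mathsf A(a)\big)+O(1)=3kM+O(1).$$
The leading term does not depend on $\lambda$. Hence $E\tau_2=O(1/n)$.

### 5.3 The bias of order $D^2/n^2$

Expand $E(\Phi_3+\Phi_4)$ as in Lemma 9. Terms with fewer than two identifications are $O(D/n^2)$. The one-block partition in $\Phi_4$ contributes $O(D^3/n^3)$. What remains is the identification of all three $\Delta$ vertices in $\Phi_3$, and the three pairings in $\Phi_4$. This gives
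$$E(\Phi_3+\Phi_4)=n^{-2}(W_0+W_1+W_2)+O(D/n^2+D^3/n^3),$$
with the terms below. Unprimed tensors are evaluated at $x$ and primed ones at $y$. A matrix in square brackets fills two slots.
$$W_0=\tfrac12\langle\bar\xi,G\bar\xi\rangle,\qquad\bar\xi=\big[(\ell_2G_{xx}s+\tfrac12\ell_3[\Sigma_{xx}])P\big],$$
$$\begin{aligned}W_1=\int\Big\{&\tfrac12\ell_2[G_{xx}s,G_{xx}s]+\tfrac12\ell_3[G_{xx}s,\Sigma_{xx}]\\&+\tfrac18\ell_4[\Sigma_{xx},\Sigma_{xx}]+\tfrac12\operatorname{tr}(\ell_2G_{xx}\ell_2\Sigma_{xx})\Big\}P(dx),\end{aligned}$$
$$\begin{aligned}W_2=\iint\Big\{&\tfrac16\ell_3[(G_{xy}s')^{\otimes3}]+\tfrac12\ell_2[G_{xy}s',\,G_{xy}\ell_2'G_{yx}s]\\&+\ell_3[G_{xy}s',\,G_{xy}\ell_2'\Sigma_{yx}]+\tfrac14\ell_3[(G_{xy}\otimes\Sigma_{xy}\otimes\Sigma_{xy})\ell_3']\Big\}P(dx)P(dy).\end{aligned}$$

The first terms of $W_1$ and $W_2$ come from $\Phi_3$. The second and third terms of $W_1$ come from the first two terms of $\Phi_4$. In $\frac12\langle\xi,G\xi\rangle$, pairing within each $\xi$ gives $W_0$. The two cross pairings give the last term of $W_1$ and the last three terms of $W_2$.

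*The term $W_0$.* Hold the matrix $L=L_{xx}$ fixed. By (4), $\ell_2[L]+s^TLs=0$ identically in $v$. Differentiating once and twice gives
$$\ell_3[L]+2\ell_2Ls=0,\qquad\ell_4[L,L]+2\ell_3[Ls,L]+2\operatorname{tr}(L\ell_2L\ell_2)=0.\tag{18}$$
By the first identity and (17), $\|\bar\xi\|_\infty\le C$. So $W_0=O(1)$.

*The term $W_1$.* Replacing $G_{xx}$ and $\Sigma_{xx}$ by $L$ costs $O(D)$. Put $q_1=\ell_2[Ls,Ls]$ and $q_2=\operatorname{tr}(L\ell_2L\ell_2)$. By (18), the integrand becomes
$$\tfrac12q_1-q_1+\tfrac18(4q_1-2q_2)+\tfrac12q_2=\tfrac14q_2.$$

*The term $W_2$.* Each summand contains three kernels joining $x$ and $y$. Replacing them by $L_{xy}$ costs $O(\iint\mathsf k^2)=O(D)$. A product that involves blocks of two different coordinates $c,c'$ is bounded by
$$CD\,\frac{1\{x_c=y_c,\ x_{c'}=y_{c'}\}}{p_{x_c}p_{x_{c'}}},$$
whose integral is $O(D)$ by (3). When all three blocks belong to coordinate $c$, (4) shows that the four summands equal $1\{x_c=y_c\}(s_c^TL_cs_c')^3$ times $\frac13$, $\frac12$, $-2$ and $1$. These coefficients sum to $-\frac16$.

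We have shown that
$$W_0+W_1+W_2=\tfrac14P[q_2]-\tfrac16\sum_c\iint1\{x_c=y_c\}(s_c^TL_cs_c')^3P(dx)P(dy)+O(D).\tag{19}$$
For one scalar score, this has the form of half the Bartlett factor of empirical likelihood [6].

Let $w^\lambda$ be the class probabilities at $u_\lambda$, and put $N_c=\operatorname{diag}(1+u_\lambda(x_c))^{-1}$. Then
$$s_c=N_cw^\lambda,\qquad\partial_c\partial_{c'}\ell=N_c\Gamma(w^\lambda)N_{c'}\quad(c\ne c'),\qquad\mathsf A(x_c)=N_c\,P[w^\lambda(w^\lambda)^T\mid x_c]\,N_c.$$
The factors $N_c$ cancel in (19). Its main term is therefore $\mathcal B_n(w^\lambda)$, where $\mathcal B_n$ is (2) for the binned model, with $p_{x_c}$ in place of $g_c$.

At $\lambda=0$ we have $\partial_\lambda w^\lambda=\Gamma H_n$. Cauchy's inequality now gives
$$\beta_{n,i}=\frac{\dot{\mathcal B}_n}{n^2}+O\Big(\frac1n+\frac{D^3}{n^3}\Big),\qquad\dot{\mathcal B}_n=O(D^2),$$
where the dot is the derivative in the direction $\Gamma H_n$.

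In the regular case, $M^{-2}\dot{\mathcal B}_n$ is a linear functional of $H_n$. Its coefficients are built from $w$, its conditional moments, $A_c^{-1}$ and $(Mp_{x_c})^{-1}$. These are uniformly bounded and converge in probability to their unbinned versions, with $Mp_{x_c}\to g_c$. By (6), $M^{-2}\dot{\mathcal B}_n\to b_i$.

Finally, by (16), (E) is equivalent to $\sqrt n\beta_n\to0$. This proves Theorem 1. ∎

## 6. The posterior: proof of Theorem 2

All tensors are again evaluated at $0$. We work on the high-probability events of §§3–4.

In the coordinates $u\in\mathcal U$, the prior density is proportional to $\pi_0(\theta(u))\pi_1(u)$, where
$$\log\pi_1(u)=(1-M\alpha)\sum_j\log(1+F_{j1}u_{j1})+(\alpha-1)\sum_{a,j}\log(1+u_j(a)).$$
This includes the Jacobian $\prod_j\theta_j^{-(M-1)}$ for passing to the products $\theta_j\omega_j(a)$ in coordinate $1$. The function $D^{-1}\log\pi_1$ satisfies (5). Hence $\Psi=\mathbb P_n\ell+n^{-1}\log\pi_1$ satisfies (5) and (8).

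*Step 1: a log-concave approximation.* Put $v=u-\hat u$. Let $\mathcal R(v)$ be the remainder of the second-order Taylor expansion of $\Psi$ at $\hat u$. Choose a smooth $\chi:\mathbb R\to[-2\epsilon,2\epsilon]$ that is the identity on $[-\epsilon,\epsilon]$, with $|\chi'|\le1$ and $|\chi''|\le C/\epsilon$. Apply it entrywise, and set $\tilde{\mathcal R}=\mathcal R\circ\chi$. By (5) and the chain rule, everywhere on $\mathcal H$,
$$\|\nabla\tilde{\mathcal R}\|_\infty\le C\epsilon^2,\qquad\|\nabla^2\tilde{\mathcal R}\|_{2\to2}\le C\epsilon.$$

Let $\tilde\Psi(v)$ be the Taylor polynomial plus $\tilde{\mathcal R}(v)$, and let $\tilde\Pi$ be the law on $\mathcal U$ with density proportional to $e^{n\tilde\Psi}$. As quadratic forms on $\mathcal U$,
$$(1-C\epsilon)\mathsf J_0\preceq-\nabla^2\tilde\Psi\preceq(1+C\epsilon)\mathsf J_0.$$
For a density $e^{-V}$ with $V$ strongly convex, the Cramér–Rao and Brascamp–Lieb [2] inequalities place the covariance between $(E\nabla^2V)^{-1}$ and $E(\nabla^2V)^{-1}$. So $\tilde\Pi$ and all its exponential tilts satisfy
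$$(1-C\epsilon)G/n\preceq\operatorname{Cov}\preceq(1+C\epsilon)G/n.\tag{20}$$
Write $\tilde E$ for expectation under $\tilde\Pi$, and $\bar v=\tilde Ev$. Integrating (20) twice along a tilt gives, for all $\xi\in\mathcal H$,
$$\log\tilde Ee^{\langle\xi,v-\bar v\rangle}=(1+O(\epsilon))\frac{\langle\xi,G\xi\rangle}{2n}.\tag{21}$$

Put $\bar\theta=\theta(\hat u+\bar v)$. By (21) and (6), the law of $\sqrt n(\theta-\bar\theta)$ under $\tilde\Pi$ converges weakly to $N(0,\tilde J^{-1})$. This law is log-concave, because marginals of log-concave functions are log-concave (Prékopa's theorem, see [2]). Weak convergence of log-concave densities to a density implies convergence in total variation [4, Proposition 2]. So the convergence holds in total variation.

*Step 2: comparison with the posterior.* Put $\mathcal E=\nabla^2\Psi(\hat u)+\mathsf J_0$. Then $\|\mathcal E\|_{2\to2}\le C\epsilon$ and $\|\mathcal E\|_{\infty\to\infty}\le C$. Integration by parts gives $\mathsf Q\tilde E\nabla\tilde\Psi=0$, that is,
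$$\bar v=G(\mathcal E\bar v+\xi_0),\qquad\xi_0=n^{-1}\nabla\log\pi_1(\hat u)+\tilde E\nabla\tilde{\mathcal R}.\tag{22}$$
Here $\|\xi_0\|_\infty\le C\epsilon^2$. Iterating (22) $R$ times gives
$$\|\bar v\|_\infty\le C\epsilon^2+C\sqrt D\,\epsilon^R\|\bar v\|_\infty,$$
so $\|\bar v\|_\infty\le C\epsilon^2$. By (21), each entry of $v-\bar v$ is sub-Gaussian with variance proxy $CD/n$. Therefore
$$\tilde\Pi(\|v\|_\infty>\epsilon/2)\le CM\exp(-n^{\eta/10}/C).\tag{23}$$

For a small fixed $\delta_1>0$, the function $\Psi(\hat u+\cdot)$ is concave on $\{v\in\mathcal U:\|v\|_\infty\le\delta_1\}$. By Prékopa's theorem,
$$\varphi(t)=\log\int_{v\in\mathcal U,\ \|v\|_\infty\le t}e^{n\Psi(\hat u+v)}\,dv$$
is concave on $(0,\delta_1]$. We have $\tilde\Psi(v)=\Psi(\hat u+v)$ for $\|v\|_\infty\le\epsilon$, so (23) gives $\varphi(\epsilon)-\varphi(\epsilon/2)=o(\epsilon)$. By concavity, $\varphi(\delta_1)-\varphi(\epsilon)=o(1)$.

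By Proposition 8, the posterior concentrates on a supremum-norm ball of vanishing radius. On that ball, $\pi_0$ is constant up to a factor $1+o(1)$. Hence the posterior and $\tilde\Pi$ both give mass $1-o_P(1)$ to $\{\|v\|_\infty\le\epsilon\}$, and there their densities agree up to a factor $1+o_P(1)$. Their total variation distance is $o_P(1)$. With Step 1, this proves the normal approximation.

*Step 3: the centre.* By (22),
$$\bar\theta_i-\hat\theta_i=\langle h,\xi_0\rangle+O(\epsilon^3).$$
Taylor's formula, (5), (15), (23) and Lemma 7 for $\ell_3[h]$ give
$$\tilde E\langle h,\nabla\tilde{\mathcal R}\rangle=\tfrac12\tilde E\,P\ell_3[h,v,v]+O(\epsilon^3).$$
By (20), replacing the second moment of $v$ by $G/n$ costs $O(\epsilon M/n+\epsilon^4)=O(\epsilon^3)$. Using (17), we get
$$n(\bar\theta_i-\hat\theta_i)=\partial_h\log\pi_1(0)+\tfrac12P\ell_3[h,L_{xx}]+o(D).\tag{24}$$

The first term is
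$$(1-M\alpha)\sum_jF_jH_{n,j}+(\alpha-1)\sum_{a,j}h_j(a).$$
By (4), the second term is $-\frac12\sum_a\partial_h\log\det\mathsf A_u(a)$ at $u=0$. By the formula for $\mathsf A$ following (19), this equals
$$\sum_{a,j}h_j(a)-\frac12\sum_a\frac{d}{d\lambda}\Big|_{\lambda=0}\log\det P[w^\lambda(w^\lambda)^T\mid a].$$
So (24) is $O(D)$. In the regular case, $\sum_ah_j(a)=M\int H_{n,j}\,dx$. By (6), the right side of (24) is then $M(b_i'(\alpha_n)+o(1))$.

Finally, (BvM) is equivalent to $\sqrt n(\bar\theta-\theta^*-\mathbb P_n\psi)=o_P(1)$. Since $\beta_n=o(D/n)$, the remaining assertions follow. ∎

## 7. Sharpness: proof of Theorem 3

**The model.** Label the classes by $z=\pm1$, give them equal weights, and take $\theta_+$ as the target. Let $e(x)=1$ for $x<3/4$ and $e(x)=-1$ otherwise, and write $e_c=e(x_c)$. For $t\in[1/2,1)$, set
$$g=\frac1{1+e/2},\qquad f_{z,c}=(1+zte)g.$$
Then $g_c=g$. Given the class $z$, the signs $e_c$ are independent with mean $zt$.

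The function $m=w_+-w_-$ is symmetric and odd in $(e_1,e_2,e_3)$, with
$$m(1,1,-1)=t,\qquad m(1,1,1)=t+\delta,\qquad\delta=\frac{2t(1-t^2)}{1+3t^2}.$$
Since $t^2>1/5$, we have $0<\delta<t$.

**The solution of (1).** Put
$$H_z=\gamma z-\gamma'(e_1+e_2+e_3),\qquad\gamma=\frac{1+3t^2}{8t^6},\qquad\gamma'=\frac{(1-t^2)(1+2t^2)}{8t^5}.$$
Evaluating at $(1,1,1)$ and $(1,1,-1)$ shows that
$$w^TH=\frac{t^2(e_1+e_2+e_3)-e_1e_2e_3}{4t^3}.$$
Under $F_z$, the conditional expectation of this function given any one coordinate is $z/2$. So both sides of (1) equal $\frac14\sum_zzF_zU_z$, and $H$ solves (1). The direction $\Gamma H$ corresponds to $\dot m=\gamma(1-m^2)$.

**The functionals.** Let $\bar m_c$ and $\nu_{q,c}$ be the conditional mean and the $q$-th conditional central moment of $m$ given $x_c$. The components of $w$ span the same space as $1$ and $m$. Hence
$$w^TA_c^{-1}w_{(c)}=1+\frac{(m-\bar m_c)(m_{(c)}-\bar m_c)}{\nu_{2,c}},\qquad\det A_c=\frac{\nu_{2,c}}4.$$
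Formula (2) becomes
$$\mathcal B=\sum_cE\frac1{g_c^2}\Big(\frac1{12}+\frac{\nu_{4,c}}{4\nu_{2,c}^2}-\frac{\nu_{3,c}^2}{6\nu_{2,c}^3}\Big)+\frac12\sum_{c<c'}E\frac{(1-m^2)^2}{g_cg_{c'}\nu_{2,c}\nu_{2,c'}}.\tag{25}$$

Given $e_c=1$, the variable $m$ has mean $t$, and $m-t$ takes the values $\delta$, $0$ and $-2t$. It follows that $\nu_3=(\delta-2t)\nu_2$, and
$$\dot\nu_2=2\operatorname{Cov}(m,\dot m\mid e_c=1)=-2\gamma(\nu_3+2t\nu_2)=-2\gamma\delta\nu_2.$$
By symmetry, $\nu_{2,c}=\nu_2$ is constant at the true $w$, and
$$\dot\nu_{2,c}/\nu_2=-2\gamma\delta e_c.\tag{26}$$

The first sum in (25) has derivative zero. Indeed, its bracket is invariant under affine changes of $m$, so it suffices to move the middle atom, which lies at the mean. If that atom has mass $p$ and moves at unit speed, then $\nu_2,\nu_3,\nu_4$ have derivatives $0$, $-3p\nu_2$ and $-4p\nu_3$. The two resulting terms cancel.

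For the second sum, (26) and the symmetry $e\mapsto-e$ give
$$\begin{aligned}b&=\frac{3\gamma}{2\nu_2^2}E\Big[\big(1+\tfrac{e_1}2\big)\big(1+\tfrac{e_2}2\big)(1-m^2)^2\{-4m+2\delta(e_1+e_2)\}\Big]\\&=\frac{12\gamma}{\nu_2^2}E\big[1\{e_1=e_2=1\}(1-m^2)^2(\delta-m)\big].\end{aligned}$$
On the event $e_1=e_2=1$ we have $\delta<t\le m<1$. Hence $b<0$. For example, $t=1/2$ gives $b=-342/25$.

Since $\int_0^1e=1/2$, (26) gives $\dot{\mathcal D}=-\frac32\gamma\delta$. Thus
$$b'(\alpha)=\tfrac32\gamma\delta-3\alpha\gamma'=\frac{3(1-t^2)}{8t^5}\{1-\alpha(1+2t^2)\}.$$
For a given $\alpha_0$, this vanishes for at most one $t$. Choose any other $t\in[1/2,1)$.

**Smoothing.** Approximate the densities $f_{z,c}$ almost everywhere by $C^\infty$ densities that are uniformly bounded away from $0$ and $\infty$. The Gram matrices converge, so (H1) and Lemma 5 eventually hold with uniform constants. The argument for (6), now with $\tilde H_n=H$, shows that the solutions of (1) converge in $L^2$.

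The quantities $b$ and $b'(\alpha_0)$ are linear in $H$, with uniformly bounded coefficients that converge in measure. So they converge too, and both are nonzero for a sufficiently close smooth approximation. ∎
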